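\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\li}{Li}
\newcommand{\per}{\mathrm{per}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pmpl}{\mathcal{P}^{\mathfrak{m}}_{\mathrm{MPL}}}
\newcommand{\Ppos}{\mathcal{P}^{\mathfrak{m}}_{\mathrm{MPL},>0}}
\newcommand{\Imot}{I^{\mathfrak{m}}}
\newcommand{\Idr}{I^{\mathfrak{dr}}}
\newcommand{\Icsv}{I^{\mathrm{csv}}}
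\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\Rn}{\mathfrak{R}_n}

\title{Clean Single-Valued Polylogarithms\\ from the Conjugate Grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charlton, Duhr and Gangl that multiple
polylogarithms have real-analytic single-valued versions which obey every motivic
relation with its product terms deleted. The required functions are matrix entries
of the complex conjugate of the weight grading operator, and products disappear
because this operator obeys the Leibniz rule. The proof uses no Hopf algebra, no
single-valued map and no logarithm of a unipotent operator. We check afterwards
that the functions are exactly those of Charlton, Duhr and Gangl, and we compute
them in depth one.

\medskip\noindent
\emph{Key words:} multiple polylogarithms; single-valued functions; functional
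equations; motivic periods

\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 11G55; 33E20; 39B32
\end{abstract}

\section{Introduction}

\subsection{Background and notation}\label{sec:background}

Polylogarithms go back to Leibniz and Euler, and their functional equations were
a favourite subject of Abel and Kummer. Today the same functions compute
regulators in algebraic K-theory, hyperbolic volumes and Feynman integrals. In
each of these areas much of the work consists in handling the identities among
them.

We consider the \emph{multiple polylogarithms} (MPL's) of \emph{weight} $n\ge1$,
\begin{gather}\label{eq:I}
I(x_0;x_1,\ldots,x_n;x_{n+1}) := \int_{0<t_1<\cdots<t_n<1}
\frac{{\rm d}\gamma(t_1)}{\gamma(t_1)-x_1}\cdots
\frac{{\rm d}\gamma(t_n)}{\gamma(t_n)-x_n},
\end{gather}
where $\gamma$ is a path from $x_0$ to $x_{n+1}$ in
$\CC\setminus\{x_1,\ldots,x_n\}$. Arguments may be repeated. An end point that
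coincides with one of $x_1,\ldots,x_n$ is a tangential base point, and the
integral is then regularised \cite[Section~15]{Deligne}. The tangent vectors are
kept fixed and are omitted from the notation. The classical polylogarithm is
$\li_n(x)=-I(0;1,0,\ldots,0;x)$.

By a \emph{stratum} we mean a subset of $\CC^{n+2}$ obtained by prescribing
exactly which of the equalities $x_i=x_j$ hold, for $1\le i\le n$ and
$0\le j\le n+1$. We use two basic properties of the integrals~\eqref{eq:I},
regularised or not (see \cite{Chen} and \cite[Section~2]{GonMPL}).
\begin{enumerate}\itemsep=0pt
\item \emph{Path composition:} the non-commutative generating series of the
iterated integrals along a composite path is the product of the series of the two
pieces.
\item \emph{Holomorphy:} the integral depends only on the homotopy class of
$\gamma$. It is locally holomorphic on each stratum, the path being deformed along
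with the arguments.
\end{enumerate}
Analyticity will always mean analyticity on each stratum. Already
$I(x_0;x_1;x_2)=\log\frac{x_2-x_1}{x_0-x_1}$ is singular where strata meet.

\subsection{Identities and their single-valued forms}\label{sec:earlier}

Euler's relation $\li_2(x)+\li_2(1-x)=\pi^2/6-\log x\log(1-x)$ requires a choice
of branches, and it contains products. For the Bloch--Wigner function
\begin{gather*}
P_2(x)=\Im\li_2(x)+\log|x|\arg(1-x)
\end{gather*}
it becomes $P_2(x)+P_2(1-x)=0$. An identity without product terms is called
\emph{clean}. Zagier's functions $P_n$ \cite{Zagier} play the same role for
$\li_n$. Single-valued versions of general MPL's were constructed by Zhao
\cite{Zhao} and Brown \cite{BrownCR,BrownSV,BrownNotes}, but their identities
still contain products.

One way to remove products is to take a logarithm. Beilinson and Deligne
\cite{BD} obtained $P_n$ from the logarithm of a unipotent matrix built from a
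period matrix and its complex conjugate. The same principle underlies Goncharov's
real periods and Lie periods of framed Hodge--Tate structures
\cite[Section~4]{GonVol}, \cite[Section~2.5]{GonExp}. His Hodge correlators
\cite{GonHodge} give a further period map on the quotient by products.

Charlton, Duhr and Gangl \cite{CDG} defined clean single-valued MPL's in all
weights and depths by another route. They pass to the Hopf algebra of de~Rham
MPL's and apply the Dynkin operator, whose relevance they credit to Brown and
Panzer. They then apply Brown's single-valued map, which supplies both
single-valuedness and analyticity. Their functions differ in general from
Zagier's, even in depth one \cite[Section~5.1]{CDG}.

\subsection{Clean identities from the conjugate grading}

Our starting point is to regard an iterated integral as a function of the path,
with the arguments held fixed. The complex conjugate of such a function is again
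a linear combination of iterated integrals, of various weights. For instance,
$\overline{\log x}=\log|x|^2\cdot1-\log x$ on every branch. Let $Y$ be the linear
operator that multiplies each iterated integral by its weight, and let $\epsilon$
extract the term of weight zero. For $I=I(x_0;x_1,\ldots,x_n;x_{n+1})$ we put
\begin{gather}\label{eq:intro}
\Icsv(x_0;x_1,\ldots,x_n;x_{n+1})
:=-\frac1n\,\Rn\,\epsilon\Big(\,\overline{Y\big(\,\overline{I}\,\big)}\,\Big),
\end{gather}
where $\Rn=\Re$ for odd $n$ and $\Rn=\Im$ for even $n$. In words: conjugate,
multiply by the weight, conjugate back, and take the constant term.

Let $\Pmpl$ be the graded $\QQ$-algebra generated by the motivic MPL's $\Imot$,
and let $\Ppos$ be its part of positive weight. We prove the main theorem of
\cite{CDG} in the following explicit form.

\begin{Theorem}[{cf.\ \cite[Theorem~1.1]{CDG}}]\label{thm:main}
The functions \eqref{eq:intro} are single-valued and real-analytic, in every
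weight and depth. If $c_1,\ldots,c_K\in\QQ$ and
\begin{gather}\label{eq:hyp}
\sum_{k=1}^Kc_k\,\Imot(x_{k,0};x_{k,1},\ldots,x_{k,n};x_{k,n+1})
\in\Ppos\cdot\Ppos,
\end{gather}
then
\begin{gather}\label{eq:concl}
\sum_{k=1}^Kc_k\,\Icsv(x_{k,0};x_{k,1},\ldots,x_{k,n};x_{k,n+1})=0.
\end{gather}
\end{Theorem}

The reason is that $Y$ obeys the Leibniz rule, hence so does its conjugate, and
in each of the two resulting terms $\epsilon$ kills the untouched factor.
Single-valuedness is automatic, since \eqref{eq:intro} involves no choice of
path. Both the logarithm and the Dynkin operator serve to linearise a
multiplicative single-valued map, which has to be constructed first. Here neither
the map nor its linearisation is needed. Of the theory of motivic periods we use
only the definition.

The zero function also satisfies clean identities, so it matters which functions
one obtains. We show that $\Icsv$ equals $2\Rn I$ up to products of lower weight
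(Proposition~\ref{prop:leading}), and that it is exactly the function of
\cite{CDG} (Proposition~\ref{prop:compare}). Neither fact is used in the proof of
Theorem~\ref{thm:main}.

The ingredients are classical. The operator $Y$ is half the Deligne grading of a
mixed Hodge--Tate structure, and its conjugate $\Ybar$ occurs in the equation
$\Ybar={\rm e}^{-2\ii\delta}Y{\rm e}^{2\ii\delta}$ that defines Deligne's
splitting $\delta$ (see \cite[Section~2.1]{BGGP1}). Burgos Gil, Goswami and
Pearlstein \cite{BGGP2} study matrix entries of complex conjugation and of
$\delta$, and recover from them the polylogarithms of \cite{BrownCR} and
\cite{BD}. The use of $\epsilon$ to forget the path appears in
\cite[Section~2.6]{BrownSV}. Our contribution is the observation that one need
not solve for $\delta$: the entries of $\Ybar$ itself are clean, and they are the
functions of \cite{CDG}.

Section~\ref{sec:linear} contains the linear algebra, and
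Section~\ref{sec:motivic} recalls the definition of motivic MPL's.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the rest of
Section~\ref{sec:clean} identifies the functions. Section~\ref{sec:examples}
works out depth one.

\section{Graded spaces and the conjugate grading operator}\label{sec:linear}

\subsection{Matrix coefficients}

By a \emph{graded space} we mean a finite-dimensional $\QQ$-vector space $M$
together with a grading of its complexification,
$M_\CC=\bigoplus_{p\in\mathbb{Z}}M^p$. The subspaces $M^p$ need not be stable
under the complex conjugation $f\mapsto\overline f$ of $M_\CC=M\otimes\CC$. A
morphism is a $\QQ$-linear map whose complexification preserves degrees. Tensor
products are graded by total degree.

Let $\cP$ be the complex vector space generated by symbols $[M,\sigma,f]$, with
$M$ a graded space, $\sigma\in M^\vee$ and $f\in M_\CC$. The relations are
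$\QQ$-linearity in $\sigma$, $\CC$-linearity in $f$, and
\begin{gather}\label{eq:functorial}
[M,\sigma'\circ\phi,f]=[M',\sigma',\phi f]
\qquad\text{for every morphism }\phi\colon M\to M'.
\end{gather}
It is a ring under
\begin{gather}\label{eq:product}
[M,\sigma,f]\cdot[M',\sigma',f']=[M\otimes M',\sigma\otimes\sigma',f\otimes f'].
\end{gather}
We call a symbol $[M,\sigma,f]$ \emph{positive} if $M^p=0$ for $p<0$ and
$f\in\bigoplus_{p>0}M^p$. A product of positive symbols is positive.

\subsection{The conjugate grading operator}

\begin{Definition}
For a graded space $M$, let $Y$ be the operator on $M_\CC$ that acts on $M^p$ as
multiplication by $p$, and let $\epsilon$ be the projection onto $M^0$ along the
other degrees. The \emph{conjugate grading operator} is the $\CC$-linear map
\begin{gather*}
\Ybar f:=\overline{Y\big(\,\overline f\,\big)}.
\end{gather*}
\end{Definition}

\begin{Lemma}\label{lem:key}
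The rule $\lambda[M,\sigma,f]:=\sigma\big(\epsilon\Ybar f\big)$ defines a linear
form on $\cP$. It vanishes on the product of any two positive symbols.
\end{Lemma}

\begin{proof}
The rule is linear in $\sigma$ and in $f$. A morphism commutes with $Y$ and
$\epsilon$ because it preserves degrees, and with complex conjugation because it
is rational. Hence the rule respects~\eqref{eq:functorial}.

On $M\otimes M'$ we have $Y=Y\otimes1+1\otimes Y$, and conjugating gives
$\Ybar=\Ybar\otimes1+1\otimes\Ybar$. If $M$ and $M'$ have no negative degrees,
then also $\epsilon=\epsilon\otimes\epsilon$. Therefore
\begin{gather*}
\epsilon\Ybar(f\otimes f')
=\epsilon\Ybar f\otimes\epsilon f'+\epsilon f\otimes\epsilon\Ybar f',
\end{gather*}
which is zero when $\epsilon f=0$ and $\epsilon f'=0$.
\end{proof}

\section{Review of iterated integrals and their motivic lifts}\label{sec:motivic}

\subsection{Iterated integrals as functions of the path}\label{sec:paths}

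Fix $x_0,\ldots,x_{n+1}$ and put $X=\{x_1,\ldots,x_n\}$. Let $\Gamma$ be the set
of homotopy classes of paths from $x_0$ to $x_{n+1}$ in $\CC\setminus X$. A word
$v=a_1\cdots a_k$ in the alphabet $X$, of length $|v|=k$, defines a function
\begin{gather*}
I_v\colon\Gamma\to\CC,\qquad
I_v(\gamma):=I(x_0;a_1,\ldots,a_k;x_{n+1})\ \text{along }\gamma,
\end{gather*}
with $I_\varnothing=1$. We extend functions on $\Gamma$ linearly to
$\QQ[\Gamma]$, and we compose paths from left to right. Let $J$ be the
augmentation ideal of $\QQ[\pi_1(\CC\setminus X,x_0)]$, and set
\begin{gather}\label{eq:M}
M:=\big\{f\colon\Gamma\to\QQ\ \big|\ f\text{ vanishes on }J^{n+1}\QQ[\Gamma]\big\}.
\end{gather}
Complex conjugation on $M_\CC$ is simply conjugation of the values of a function.

Choose $\gamma\in\Gamma$ and generators $g_a$, $a\in X$, of the fundamental group,
where $g_a$ runs to $a$, circles it once anticlockwise, and returns the same way.
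For $u=a_1\cdots a_k$ put $\gamma_u:=(g_{a_1}-1)\cdots(g_{a_k}-1)\gamma$. The
\emph{period matrix} is
\begin{gather*}
P:=\big(I_v(\gamma_u)\big)_{|u|,|v|\le n},
\end{gather*}
with rows indexed by $u$. The next lemma is the simplest case of Chen's theorem
\cite{Chen}. It is already part of the definition of motivic MPL's, and we recall
the standard proof for completeness.

\begin{Lemma}\label{lem:chen}
The matrix $P$ is invertible. The $I_v$ with $|v|\le n$ form a basis of $M_\CC$,
and the $\gamma_u$ with $|u|\le n$ form a basis of $M^\vee$.
\end{Lemma}

\begin{proof}
Let $\Phi=\sum_vI_v\,e_v$ be the generating series in non-commuting variables
$e_a$, where $e_{a_1\cdots a_k}=e_{a_1}\cdots e_{a_k}$. It is multiplicative in
the path, and $\Phi(g_a)=1+2\pi\ii\,e_a+\cdots$. So $\Phi$ maps
$J^{n+1}\QQ[\Gamma]$ to series with no terms of degree $\le n$, which gives
$I_v\in M_\CC$. Moreover $\Phi(\gamma_u)=(2\pi\ii)^{|u|}e_u$ plus longer words, so
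$P$ is triangular with non-zero diagonal. Since the $g_a-1$ span $J/J^2$, the
$\gamma_u$ span $M^\vee=\QQ[\Gamma]/J^{n+1}\QQ[\Gamma]$. Both families are
therefore bases.
\end{proof}

We make $M$ a graded space by giving $I_v$ the degree $|v|$. In particular, $M^0$
consists of the constant functions.

\subsection{Motivic polylogarithms}\label{sec:lifts}

Motivic periods of mixed Tate motives are by definition symbols consisting of a
motive, a Betti covector and a de~Rham vector. They are subject to bilinearity and
to~\eqref{eq:functorial} for morphisms of motives, and they are multiplied
by~\eqref{eq:product}; see \cite[Section~2.3]{BrownSV} and
\cite[Sections~2.2 and~2.3]{BrownNotes}. The de~Rham realisation is graded by the
weight. The comparison isomorphism carries this grading to the complexified Betti
realisation, compatibly with morphisms and tensor products
\cite[Sections~1 and~2]{DG}. Every mixed Tate motive thus has an underlying graded
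space, and reading motivic symbols as symbols of graded spaces gives a ring
homomorphism
\begin{gather*}
\rho\colon\Pmpl\to\cP.
\end{gather*}

For algebraic arguments, the motive used to define $\Imot$ is the part of length
$\le n$ of the ring of functions on the motivic path torsor
\cite[Sections~3 and~4]{DG}. Its underlying graded space is~\eqref{eq:M}. The
motivic MPL along $\gamma$ is the symbol formed from the path and the word, so
that
\begin{gather}\label{eq:Imot}
\rho\big(\Imot(x_0;x_1,\ldots,x_n;x_{n+1})\big)=[M,\gamma,I_w],
\qquad w:=x_1\cdots x_n.
\end{gather}
This is a positive symbol. By~\eqref{eq:functorial} it does not change if one
enlarges the set $X$ or the bound on the length of words.

\begin{Remark}\label{rem:families}
Motivic periods can also be defined through mixed Hodge structures, and families
of them through variations of such structures
\cite[Sections~3 and~7]{BrownNotes}. This makes no difference here. A mixed Hodge
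structure is a graded space with $M^p=\bigoplus_qI^{p,q}$, where $I^{p,q}$ is
Deligne's bigrading, which is compatible with morphisms and tensor products. In
the Tate case this is the grading $M^p=F^p\cap W_{2p}$ used above. For a family,
transporting the paths to any complex point of the base and taking the fibre there
gives a homomorphism $\rho$ satisfying~\eqref{eq:Imot}. The proof below then
yields~\eqref{eq:concl} at each such point, that is, as a functional equation.
\end{Remark}

\section{The clean single-valued functions}\label{sec:clean}

\subsection{Definition and proof of the main theorem}\label{sec:proof}

We keep the notation of Section~\ref{sec:motivic}. The element
$\epsilon\Ybar I_w\in M^0$ is a constant function on $\Gamma$, which we identify
with its value. The precise form of~\eqref{eq:intro} is as follows.

\begin{Definition}\label{def:C}
For $n\ge1$ we set
\begin{gather*}
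C(x_0;x_1,\ldots,x_n;x_{n+1}):=-\frac1n\,\epsilon\Ybar I_w\in\CC,
\qquad \Icsv:=\Rn C.
\end{gather*}
\end{Definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Single-valuedness.} The space $M$, its grading and its element $I_w$ are
defined without choosing a path. So $C$ is a function of the arguments alone.

\emph{Analyticity.} In the basis $(I_v)$ the operator $Y$ has the constant
diagonal matrix $Y_0:=\operatorname{diag}(|v|)$. In the rational basis dual to
$(\gamma_u)$ it has the matrix $PY_0P^{-1}$, and so $\Ybar$ has the complex
conjugate matrix. Returning to the basis $(I_v)$, we find
\begin{gather}\label{eq:matrix}
C(x_0;x_1,\ldots,x_n;x_{n+1})
=-\frac1n\Big(P^{-1}\,\Pbar\,Y_0\,\Pbar^{\,-1}P\Big)_{\varnothing,w}.
\end{gather}
The entries of the invertible matrix $P$ are integer combinations of iterated
integrals, so they are locally holomorphic on each stratum. Hence $C$ and $\Icsv$
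are real-analytic.

\emph{Clean identities.} By~\eqref{eq:Imot}, for any choice of path,
\begin{gather*}
\lambda\rho\big(\Imot(x_0;x_1,\ldots,x_n;x_{n+1})\big)
=\big(\epsilon\Ybar I_w\big)(\gamma)=-n\,C(x_0;x_1,\ldots,x_n;x_{n+1}).
\end{gather*}
The space $\Ppos$ is spanned by non-empty products of motivic MPL's of positive
weight, and $\rho$ maps these to positive symbols. By Lemma~\ref{lem:key},
$\lambda\rho$ vanishes on $\Ppos\cdot\Ppos$. Applying it to~\eqref{eq:hyp} gives
\begin{gather*}
\sum_{k=1}^Kc_k\,C(x_{k,0};x_{k,1},\ldots,x_{k,n};x_{k,n+1})=0,
\end{gather*}
and \eqref{eq:concl} is the real or the imaginary part of this equation.
\end{proof}

\subsection{The leading term}

Put $E:=(-1)^{Y_0}$ and $Z:=(2\pi\ii)^{-Y_0}P$, and let
\begin{gather}\label{eq:U}
U:=E\,\Pbar^{\,-1}P=\big(E\overline ZE\big)^{-1}Z.
\end{gather}
Since $E$ commutes with $Y_0$, formula~\eqref{eq:matrix} can be written as
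\begin{gather}\label{eq:CU}
n\,C(x_0;x_1,\ldots,x_n;x_{n+1})=\big(Y_0-U^{-1}Y_0U\big)_{\varnothing,w}.
\end{gather}

\begin{Proposition}\label{prop:leading}
For every $\gamma\in\Gamma$,
\begin{gather*}
C(x_0;x_1,\ldots,x_n;x_{n+1})=I_w(\gamma)-(-1)^n\,\overline{I_w(\gamma)}+R,
\end{gather*}
where $R$ is a rational linear combination of products of total weight $n$. Each
product has at least two factors, and each factor is $2\pi\ii$ (of weight one), an
MPL, or the conjugate of an MPL. In particular $\Icsv=2\Rn I_w(\gamma)+\Rn R$.
\end{Proposition}

\begin{proof}
We have $\Phi(g_a)-1=G_a\big(\exp(2\pi\ii\,e_a)-1\big)G_a^{-1}$, where $G_a$ is the
generating series along a path from $x_0$ to a tangential base point at $a$. Hence
$Z_{uv}$, the coefficient of $e_v$ in $(2\pi\ii)^{-|u|}\Phi(\gamma_u)$, is a
rational polynomial of weight $|v|-|u|$ in MPL's and $2\pi\ii$. Moreover $Z=1+z$,
where $z_{uv}=0$ unless $|u|<|v|$, and $z_{\varnothing,w}=I_w(\gamma)$. Up to terms
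of degree at least two in $z$ and $\overline z$, formula~\eqref{eq:U} gives
$U=1+h$ with $h=z-E\overline zE$, and then $Y_0-U^{-1}Y_0U=hY_0-Y_0h$. The
$(\varnothing,w)$ entry of the last matrix is $n\,h_{\varnothing,w}$, and the claim
follows from~\eqref{eq:CU}.
\end{proof}

\subsection{Comparison with the Dynkin operator}

The Hopf algebra and the single-valued map enter only now, because they are needed
to say what the functions of \cite{CDG} are. In \cite[Definition~4.1]{CDG} these
are defined as
\begin{gather}\label{eq:CDG}
\frac1n\,\Rn\big[(\per\circ\sv\circ D)\,\Idr(x_0;x_1,\ldots,x_n;x_{n+1})\big],
\qquad D:=m(S\otimes Y)\Delta.
\end{gather}
Here $\Idr$ is the de~Rham MPL, $\sv$ is Brown's single-valued map and $\per$ is
the period map. In the Dynkin operator $D$, the symbols $m$, $\Delta$, $S$ and $Y$
denote the product, coproduct, antipode and grading operator of the Hopf algebra
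of (unipotent) de~Rham periods.

We recall these structures in matrix form, following
\cite[Sections~2.3--2.6 and~3.1]{BrownSV}; see also
\cite[Section~8.3]{BrownNotes}. The de~Rham periods of the motive of
Section~\ref{sec:lifts}, in the basis of words, form a matrix $A$. The entry
$A_{uv}$ has weight $|v|-|u|$, and
$A_{\varnothing,w}=\Idr(x_0;x_1,\ldots,x_n;x_{n+1})$. The coproduct is
$\Delta A_{uv}=\sum_rA_{ur}\otimes A_{rv}$, and hence $S(A)=A^{-1}$. Finally,
$\per\circ\sv$ is the ring homomorphism determined by
$P=\Pbar E\cdot(\per\circ\sv)(A)$. Thus it sends $A$ to $U$. (The last expression
in~\eqref{eq:U} is the form in which it is written in \cite[Section~3.2]{CDG}.)

\begin{Proposition}\label{prop:compare}
The function $\Icsv$ of Definition~\ref{def:C} is equal to~\eqref{eq:CDG}. The
equality holds already before $\Rn$ is applied.
\end{Proposition}

\begin{proof}
Multiplying each entry of $A$ by its weight gives $AY_0-Y_0A$. Applying $D$ entry
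by entry, we therefore get
\begin{gather}\label{eq:logder}
D(A)=A^{-1}(AY_0-Y_0A)=Y_0-A^{-1}Y_0A.
\end{gather}
The homomorphism $\per\circ\sv$ turns this into $Y_0-U^{-1}Y_0U$, whose
$(\varnothing,w)$ entry is $nC$ by~\eqref{eq:CU}.
\end{proof}

\begin{Remark}
Equation~\eqref{eq:logder} is the matrix form of the well-known description of the
Dynkin operator as a logarithmic derivative along the grading, see, e.g.,
\cite{EGP}.
\end{Remark}

\section{Examples in depth one}\label{sec:examples}

Definition~\ref{def:C} can be evaluated directly, without inverting a period
matrix.

\begin{Example}[the logarithm]
Let $x_1\ne x_0,x_2$, and put $q=\frac{x_2-x_1}{x_0-x_1}$. The function
$I=I_{x_1}$ takes its values among the logarithms of $q$, so
$\overline I=\log|q|^2-I$. Hence $Y\overline I=-I$ and
$\Ybar I=-\overline I=I-\log|q|^2$. This gives $C(x_0;x_1;x_2)=\log|q|^2$.
\end{Example}

\begin{Example}[the classical polylogarithms]
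Let $x\ne0,1$, and consider paths in $\CC\setminus\{0,1\}$ from the unit tangent
vector at $0$ to $x$. Let $\ell(t)=\sum_{k\ge1}\li_k(x)\,t^k$, viewed as a function
of the path. Let $L(t)$ be its value on the principal branch, and let
$x^t=\exp(t\log x)$ on the same branch. The monodromy around $1$ adds
$-2\pi\ii t\,x^t$ to $L$ and fixes $x^t$. The monodromy around $0$ fixes $L$ and
multiplies $x^t$ by $\exp(2\pi\ii t)$. So on every path $x^{-t}(\ell-L)$ is a power
series in $2\pi\ii t$ with rational coefficients.

Such a series is fixed by the involution $f\mapsto f^*$ that conjugates the
coefficients of the powers of $t$ and replaces $t$ by $-t$. It follows that
\begin{gather*}
\ell=V+|x|^{2t}\ell^*,\qquad\text{where}\quad
V=\sum_{k\ge1}V_k\,t^k:=L-|x|^{2t}L^*
\end{gather*}
is constant as a function of the path. Now $\Ybar$ kills constants, and
$Y\ell=t\partial_t\ell$ gives $\Ybar\ell^*=t\partial_t\ell^*$. Therefore
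\begin{gather*}
\Ybar\ell=|x|^{2t}\,t\partial_t\big(|x|^{-2t}(\ell-V)\big)
=\big(t\partial_t-t\log|x|^2\big)(\ell-V).
\end{gather*}
Since $\epsilon\ell=0$, the complex-valued clean version of $\li_n(x)$ is
\begin{gather*}
-C(0;1,0,\ldots,0;x)=V_n-\frac1n\log|x|^2\,V_{n-1},
\end{gather*}
where $V_0=0$ and
\begin{gather*}
V_n=\li_n(x)-\sum_{k=0}^{n-1}(-1)^{n-k}\,\frac{\log^k|x|^2}{k!}\,
\overline{\li_{n-k}(x)}.
\end{gather*}
After the substitution $x\mapsto1/x$ this agrees with
\cite[Proposition~5.1]{CDG}. For $n=2$ we obtain
\begin{gather*}
V_2-\frac12\log|x|^2\,V_1
=2\ii\big(\Im\li_2(x)+\log|x|\arg(1-x)\big)=2\ii P_2(x).
\end{gather*}
\end{Example}

\end{document}
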